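\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Mov}{{\rm Mov}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\title[Syzygy sheaves stable for every polarization]
{Syzygy sheaves that are slope-stable with respect to every polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension at least two and $A$ a very ample line bundle. We show that the syzygy sheaf of $r+1$ very general sections of $A^r$ is slope-stable with respect to all K\"{a}hler classes at once. We then consider an arbitrary determinant $L$ and a rational polyhedral cone of movable curve classes, which may touch the boundary of the movable cone. A single sheaf of rank $r$ and determinant $L$ can be semistable on the whole cone if and only if the cone contains no fiber of a $\PP^1$-fibration on which the degree of $L$ is not divisible by $r$. On Fano manifolds, and more generally on smooth Mori dream spaces, this determines the ranks and determinants of the sheaves that are stable throughout the interior of the movable cone.
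\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stability of syzygy sheaves}
A {\em movable class} on a smooth complex projective variety $X$ is a numerical class $\alpha\in N_1(X)_{\mathbb R}$ having non-negative degree on every effective divisor. These classes form the closed convex cone $\Mov(X)$ dual to the pseudoeffective cone. Throughout the paper $X$ has dimension $d\geq 2$, $A$ is a very ample line bundle on $X$, and $r\geq 2$ is an integer. For every K\"{a}hler class $\omega$, the class $\omega^{d-1}$ defines an interior point of $\Mov(X)$.

\begin{defi}
The {\em $\alpha$-slope} of a non-zero torsion free sheaf $E$ is $\mu_\alpha(E):=c_1(E)\cdot\alpha/\rank(E)$. We call $E$ {\em $\alpha$-semistable} if $\mu_\alpha(F)\leq\mu_\alpha(E)$ for all subsheaves $F$ with $0<\rank(F)<\rank(E)$. We call it {\em $\alpha$-stable} if all these inequalities are strict.
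\end{defi}

The general existence theorems for stable sheaves fix the polarization first and construct the sheaf afterwards. When the polarization moves, the sheaf may cross a wall and become unstable; see \cite{qin} for surfaces and \cite{grt} for higher dimensions. We study the problem of choosing the sheaf first, so that it meets no wall.

Let $M$ be a line bundle and $f=(f_0,\dots,f_r)$ a tuple of sections of $M$ whose common zero locus has codimension at least $2$. The exact sequence
\begin{equation}\label{eq-Ef}
0\longrightarrow M^{-1}\stackrel{f}{\longrightarrow}\cO_X^{\oplus(r+1)}\longrightarrow E_f\longrightarrow 0
\end{equation}
defines a torsion free sheaf $E_f$ of rank $r$ and determinant $M$. Its dual is the sheaf of syzygies of the $f_i$. If $M$ is very ample and $f$ is general, then the zero locus has codimension $r+1$ or is empty, so $E_f$ is reflexive. If in addition $r\geq d$, then $E_f$ is the pullback of $T_{\PP^r}(-1)$ by a morphism $X\to\PP^r$, and so is locally free.

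\begin{thm}\label{thm-divisible}
Let $M=A^r$ and let $f$ be very general. Then $E_f$ is $\alpha$-semistable for all $\alpha\in\Mov(X)$ and $\alpha$-stable for all $\alpha$ in the interior of $\Mov(X)$. The same holds for $M=L\otimes A^{rm}$ and $m\gg0$, if the line bundle $L$ is numerically equivalent to an $r$-th power.
\end{thm}

The proof is in Section \ref{sec-proofs}. In particular, every $X$ carries vector bundles of each rank $r\geq d$ with trivial determinant, which are stable for every K\"{a}hler class. By \cite{uy}, such a bundle admits a Hermite-Einstein metric with respect to every K\"{a}hler metric on $X$.

For one fixed ample class, stable bundles of rank $r\geq d$ with prescribed determinant were constructed by Maruyama \cite{maruyama}, and on surfaces also by Hirschowitz and Laszlo \cite{hl}. Stability of syzygy bundles for a fixed ample class is treated in \cite{cmm,elm,mistretta,rekuski}. Examples that are stable for all K\"{a}hler classes are known on special manifolds. They include the tangent bundle of an irreducible holomorphic symplectic manifold and Markman's sheaf on the square of a manifold of $K3^{[n]}$-type \cite{markman}.

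\subsection{Stability in terms of rulings}
For other determinants there is an obstruction on the boundary of $\Mov(X)$, familiar from ruled surfaces.

\begin{defi}
A {\em fiber curve} in $X$ is a fiber of a smooth proper morphism $X^0\to Y^0$ with connected one-dimensional fibers, where $X^0$ is a dense open subset of $X$. A {\em ruling} is a fiber curve of genus zero.
\end{defi}

A fiber curve is disjoint from the closure of the preimage of a general hypersurface in $Y^0$. Its class is therefore a boundary point of $\Mov(X)$.

\begin{thm}\label{thm-cone}
Let $L$ be a line bundle and let $\Pi\subset\Mov(X)$ be a cone generated by finitely many rational classes. The following are equivalent.
\begin{enumerate}
\item Some torsion free sheaf of rank $r$ and determinant $L$ is $\alpha$-semistable for all $\alpha\in\Pi$.
\item The rank $r$ divides $L\cdot C$, for every ruling $C$ whose class lies in $\Pi$.
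\item For $M=L\otimes A^{rm}$, $m\gg0$, and very general $f$, the sheaf $E_f$ is $\alpha$-semistable for all $\alpha\in\Pi$, and is $\alpha$-stable for all $\alpha\in\Pi$ in the interior of $\Mov(X)$.
\end{enumerate}
\end{thm}

This theorem is also proved in Section \ref{sec-proofs}. The main point is the existence of a semistable sheaf for a single boundary class. For such a class the subsheaves of a given sheaf with slope bounded below need not form a bounded family, so the usual dimension counts are not available. Instead we take a least unstable sheaf and reglue it around a subvariety of codimension two. If this never reduces the instability, then $\alpha$ is forced to be a multiple of the class of a fiber curve.

\begin{rem}
The two theorems leave one case open. Suppose that $L$ is not numerically an $r$-th power and that $\Mov(X)$ is not rational polyhedral. We do not know whether divisibility on all rulings then suffices for one sheaf to be semistable on the whole of $\Mov(X)$. Our bound on $m$ depends on $\Pi$.
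\end{rem}

\subsection{Varieties with a polyhedral cone}
The pseudoeffective cone is rational polyhedral for Mori dream spaces, and in particular for Fano manifolds \cite{bchm}. For these varieties the answer is complete.

\begin{cor}\label{cor-effective}
Assume that the pseudoeffective cone of $X$ is rational polyhedral. There is a reflexive sheaf of rank $r$ and determinant $L$, stable for every class in the interior of $\Mov(X)$, if and only if $r$ divides the degree of $L$ on every ruling. When $r\geq d$ the sheaf can be chosen locally free.
\end{cor}

For ample classes it is enough to control the nef cone.

\begin{cor}\label{cor-nef}
Assume that the nef cone of $X$ is rational polyhedral and that $X$ has no ruling, for instance because $X$ is not uniruled. For every $r\geq d$ and every $L$ there is a vector bundle of rank $r$ and determinant $L$ which is slope-stable with respect to all ample classes.
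\end{cor}

Both corollaries are deduced at the end of Section \ref{sec-proofs}.

\section{Specialization of subsheaves}\label{sec-specialization}

We show in this section that a very general $E_f$ is at least as stable as any globally generated sheaf with the same rank and determinant, for all $\alpha$ simultaneously (Lemma \ref{lem-comparison}). We then give two criteria for stability.

\begin{lem}\label{lem-presentation}
Let $Y$ be a smooth projective variety of positive dimension and $E$ a globally generated torsion free sheaf on $Y$ of rank $r$ and determinant $M$. There is a tuple $g\in H^0(Y,M)^{\oplus(r+1)}$, vanishing in codimension at least $2$, and an injection $E_g\to E$ which is an isomorphism away from codimension $2$.
\end{lem}

\begin{proof}
The sheaf $E$ is locally free away from codimension $2$. At a point where it is locally free, evaluation maps $H^0(E)^{\oplus(r+1)}$ onto the space of $r\times(r+1)$ matrices. The matrices of rank less than $r$ have codimension $2$. Hence a general homomorphism $\cO_Y^{\oplus(r+1)}\to E$ is surjective away from codimension $2$. Its kernel is reflexive of rank one, hence invertible, and is $M^{-1}$ by comparison of determinants. The kernel is a subbundle away from codimension $2$, and we let $g$ be its inclusion.
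\end{proof}

Let $\cE$ be a flat family of coherent sheaves on $X$ over an irreducible variety $T$. The relative Quot scheme has countably many irreducible components, each projective over $T$. We call $t\in T$ {\em very general} if it avoids the images of those components that do not surject onto $T$. For such $t$, every subsheaf $F\subset\cE_t$ lies on a component meeting all fibers. Thus every $\cE_{t'}$ has a subsheaf with the same rank and the same numerical first Chern class as $F$.

The sheaves (\ref{eq-Ef}) form a flat family over the open set of tuples vanishing in codimension at least $2$, since $f$ is injective on each fiber. The words ``very general $f$'' refer to this family. We also require that $f$ vanish in the expected codimension. These conditions do not involve $\alpha$.

\begin{lem}\label{lem-comparison}
Let $M$ be very ample, $f$ very general, and $\alpha\in\Mov(X)$. If some globally generated torsion free sheaf $E$ of rank $r$ and determinant $M$ is $\alpha$-semistable, respectively $\alpha$-stable, then so is $E_f$.
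\end{lem}

\begin{proof}
Choose $E_g\subset E$ as in Lemma \ref{lem-presentation}. A subsheaf of $E_f$ specializes to a subsheaf of $E_g$, and hence of $E$, with the same rank and slope. Moreover $\mu_\alpha(E_f)=\mu_\alpha(E)$.
\end{proof}

The next lemma lifts bundles from a curve. Restriction to a curve is used to prove stability of syzygy bundles in \cite{mistretta}.

\begin{lem}\label{lem-curve}
Let $L$ be a line bundle and let $C$ be a fiber curve, or a smooth complete intersection of $d-1$ very ample divisors. Set $M=L\otimes A^{rm}$ with $m\gg0$, and let $f$ be general.
\begin{enumerate}
\item If $C$ has positive genus, or if $r$ divides $L\cdot C$, then $E_f$ is $[C]$-semistable.
\item If $C$ has genus at least $2$, then $E_f$ is $[C]$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
In the two cases $C$ carries a semistable, respectively stable, bundle $G$ of rank $r$ and determinant $L|_C$. For $m\gg0$ the bundle $G\otimes A^m$ is globally generated. By Lemma \ref{lem-presentation} it is defined by a nowhere vanishing tuple in $H^0(C,M)^{\oplus(r+1)}$. The restriction $H^0(X,M)\to H^0(C,M)$ is surjective for $m\gg0$. Semistability and stability are open in families of bundles on curves. Hence, for general $f$, the sheaf $E_f$ is locally free along $C$ and $E_f|_C$ is semistable, respectively stable.

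By openness again, the same holds for a general member $C'$ of the family of fibers, or of complete intersections, containing $C$. Given a saturated subsheaf $F\subset E_f$, choose $C'$ disjoint from the singular locus of $E_f/F$, which has codimension at least $2$. The slope inequality for $F|_{C'}\subset E_f|_{C'}$ is the required one.
\end{proof}

We pass from weak to strict inequalities by an openness argument, as in \cite[Section 3]{markman}.

\begin{lem}\label{lem-strict}
Assume that $E$ is stable for at least one movable class and is $\alpha$-semistable for all $\alpha$ in a neighborhood of $\beta$ in $N_1(X)_{\mathbb R}$. Then $E$ is $\beta$-stable.
\end{lem}

\begin{proof}
Let $F\subset E$ satisfy $0<\rank(F)<\rank(E)$, and set
\[
\xi:=\rank(E)c_1(F)-\rank(F)c_1(E).
\]
By the first assumption $\xi$ is a non-zero linear functional on $N_1(X)_{\mathbb R}$. By the second it is non-positive near $\beta$. A non-zero functional is an open map, so $\xi\cdot\beta<0$.
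\end{proof}

\section{Regluing around a subvariety of codimension two}\label{sec-regluing}

Fix a line bundle $L$ and a non-zero class $\alpha\in\Mov(X)$ taking integer values on divisors. We write $\mu$ for $\mu_\alpha$. An effective divisor $\Gamma$ is {\em $\alpha$-trivial} if $\Gamma\cdot\alpha=0$, in which case all its components are $\alpha$-trivial.

We recall the following facts from \cite[Section 2]{gkp}. The slopes of the non-zero subsheaves of a torsion free sheaf $E$ attain a maximum $\mu^{\max}(E)$. There is a saturated subsheaf $F(E)$ of that slope which contains all others of that slope. It is semistable, and if $F(E)\neq E$ then
\[
\mu^{\max}(E/F(E))<\mu^{\max}(E).
\]
Neither $\mu^{\max}(E)$ nor the rank of $F(E)$ changes when $E$ is modified in codimension $2$.

For sheaves of rank $r$ and determinant $L$, the number $\mu^{\max}(E)$ lies in $\frac{1}{r!}{\mathbb Z}$ and is at least $L\cdot\alpha/r$. Among these sheaves there is therefore one for which the pair
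\[
\left(\mu^{\max}(E),\ \rank F(E)\right)
\]
is lexicographically smallest. We call such a sheaf {\em minimal}. The deformation in the next proof is a higher-dimensional relative of the method of \cite{hl}, where a sheaf on a surface is modified at points and then deformed.

\begin{lem}\label{lem-divisor}
Assume that no torsion free sheaf of rank $r$ and determinant $L$ is $\alpha$-semistable. Then there is $n>0$ with the following property. For general $h_1,h_2\in H^0(X,A^n)$, each irreducible component of $Z:=\{h_1=h_2=0\}$ lies in an $\alpha$-trivial prime divisor.
\end{lem}

\begin{proof}
Let $E$ be a reflexive minimal sheaf. Set $F:=F(E)$ and $Q:=E/F$, so that $Q\neq0$. Over the function field of $X$ choose an endomorphism $\nu$ of $E$ with $\nu^2=0$, such that the induced map $\bar\nu:F\to Q$ is non-zero. After clearing denominators we may regard $\nu$ as a global section of ${\mathcal E}nd(E)\otimes A^{2n}$, for some $n>0$. For general $h_1,h_2$ the scheme $Z$ is smooth of codimension $2$. Moreover, at the generic point of each component of $Z$, the sheaves $E$ and $Q$ are locally free and $\bar\nu$ does not vanish.

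\smallskip
{\em Step 1: the deformation.}
Put $U_i:=\{h_i\neq0\}$. Glue the pullbacks of $E$ to $U_1\times\Aff^1$ and $U_2\times\Aff^1$ by the automorphism
\begin{equation}\label{eq-gluing}
1+t\,\frac{\nu}{h_1h_2},
\end{equation}
where $t$ is the coordinate on $\Aff^1$. Let $\cE$ be the reflexive extension of the resulting sheaf to $X\times\Aff^1$. It is torsion free, hence flat over $\Aff^1$, and $\cE_0$ agrees with $E$ on $X\setminus Z$. The automorphism (\ref{eq-gluing}) has determinant $1$. So the general fiber $\cE_t$ is torsion free of rank $r$ and determinant $L$.

\smallskip
{\em Step 2: the limit of the destabilizing subsheaf.}
Choose $t_0\in\Aff^1$ very general. Join the point $F(\cE_{t_0})$ of the relative Quot scheme to a point over $0$ by an irreducible curve, and let $T$ be its normalization. We obtain a subsheaf $\cF$ of the pullback $\cE_T$, with $T$-flat quotient, and a point $o\in T$ over $0$. Extend the restriction of $\cF_o$ to $X\setminus Z$ to a coherent subsheaf $F_0\subset E$. It has the same rank and slope as $F(\cE_{t_0})$. By minimality,
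\[
\mu(F_0)=\mu^{\max}(\cE_{t_0})\geq\mu^{\max}(E).
\]
Hence equality holds and $F_0\subset F$. Minimality now gives $\rank(F_0)\geq\rank(F)$. Thus $F/F_0$ is a torsion sheaf, and its divisorial cycle $\Gamma$ is $\alpha$-trivial. We will show that $\Gamma$ contains $Z$.

Let $W$ be the open subset of $X\setminus Z$ on which $E$ and $Q$ are locally free and $F_0=F$. It contains every point of codimension one outside $\Gamma$. We claim that
\begin{equation}\label{eq-vanishing}
\Hom(F|_W,Q|_W)=0.
\end{equation}
Indeed, a non-zero homomorphism over $W$ extends to $F(-k\Gamma)\to Q^{**}$ for some $k\geq0$. The source is semistable of slope $\mu^{\max}(E)$, because $\Gamma$ is $\alpha$-trivial. The image then has slope at least $\mu^{\max}(E)$, contrary to the inequality $\mu^{\max}(Q^{**})<\mu^{\max}(E)$.

\smallskip
{\em Step 3: the local obstruction.}
Choose a formal coordinate $s$ on $T$ at $o$ with $t=s^e$. Modulo $s^e$, the family $\cE_T$ is constant over $W$. Suppose that $1\leq j<e$ and that the subbundle $\cF$ is constant over $W$ modulo $s^j$. Its deviation from $F$ modulo $s^{j+1}$ is an element of $\Hom(F|_W,Q|_W)$, and so vanishes by (\ref{eq-vanishing}). By induction, $\cF$ is constant over $W$ modulo $s^e$.

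Over $W\cap U_i$ the family $\cE_T$ is constant to all orders. There the deviation of $\cF$ from $F$ modulo $s^{e+1}$ is $s^e\phi_i$, for a homomorphism $\phi_i:F\to Q$. Compatibility with (\ref{eq-gluing}) reads
\begin{equation}\label{eq-coboundary}
\phi_2-\phi_1=\frac{\bar\nu}{h_1h_2}\qquad\mbox{on } W\cap U_1\cap U_2.
\end{equation}

Suppose that a component of $Z$, with generic point $z$, is not contained in $\Gamma$. The ring $R:=\cO_{X,z}$ is regular of dimension $2$ with parameters $h_1,h_2$, and its punctured spectrum maps to $W$. In bases of the free modules $F_z$ and $Q_z$, the matrix of $\phi_i$ has entries in $R[1/h_i]$. Some entry of $\bar\nu$ is a unit of $R$. Equation (\ref{eq-coboundary}) therefore gives
\[
\frac{1}{h_1h_2}\in R[1/h_1]+R[1/h_2].
\]
This means that $(h_1h_2)^{k-1}\in(h_1^k,h_2^k)$ for some $k\geq1$, which is false for a regular sequence. Hence $Z\subset\Gamma$.
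\end{proof}

\begin{lem}\label{lem-fibration}
If the conclusion of Lemma \ref{lem-divisor} holds, then $\alpha$ is a positive multiple of the class of a fiber curve.
\end{lem}

\begin{proof}
Let $K\subset\CC(X)$ be the set of functions whose polar divisor is $\alpha$-trivial. The divisor of zeros of a non-zero element of $K$ is $\alpha$-trivial as well, so $K$ is a field containing $\CC$. The poles of a root of a monic polynomial lie among the poles of its coefficients. Hence $K$ is algebraically closed in $\CC(X)$. Let $Y$ be a smooth projective model of $K$ and $\pi:X\dashrightarrow Y$ the induced map.

We first show that all but countably many $\alpha$-trivial prime divisors fail to dominate $Y$. The scheme of effective divisors on $X$ has countably many components, all projective. So it suffices to treat an $\alpha$-trivial prime divisor $\Gamma$ which belongs to a non-constant family $\{\Gamma_b\}$ over a smooth connected projective curve, say $\Gamma=\Gamma_{b_0}$. The $\Gamma_b$ are numerically equivalent, so only finitely many of them contain $\Gamma$. Take a non-constant function on the curve whose only pole is $b_0$, and subtract a general constant from it. Its divisor gives a linear equivalence
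\[
k\Gamma\sim\Gamma_{b_1}+\dots+\Gamma_{b_k},
\]
in which no term on the right contains $\Gamma$. Thus $k\Gamma$ is the polar divisor of an element of $K$. A divisor dominating $Y$ cannot be a pole of a function on $Y$, which proves the assertion.

Suppose that $\dim Y\leq d-2$. The variety of triples $(x,h_1,h_2)$ with $h_1(x)=h_2(x)=0$ is irreducible, and it dominates both $X$ and the space of pairs $(h_1,h_2)$. Choose a triple outside a suitable countable union of proper subvarieties. Then $x$ lies on none of the countably many exceptional divisors above, and $\pi$ is defined and smooth at $x$. Since $A^n$ is very ample, we may also assume that $d\pi$ maps $T_xZ$ onto $T_{\pi(x)}Y$. The component of $Z$ through $x$ then dominates $Y$, and so does the $\alpha$-trivial prime divisor containing it. This is a contradiction.

If $\dim Y=d$, then $K=\CC(X)$. A hyperplane section is then $\alpha$-trivial, which forces $\alpha=0$. We conclude that $\dim Y=d-1$.

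Resolve $\pi$ by a birational morphism $p:\widetilde X\to X$ from a smooth projective variety, which is an isomorphism over the domain of $\pi$. Let $q:\widetilde X\to Y$ be the resulting morphism and $C$ a general fiber of $q$. The curve $C$ is smooth and connected. Let $H$ be a general hyperplane section of $Y$ and set $B:=p_*q^*H$. Then $B$ is the polar divisor of an element of $K$, so $B\cdot\alpha=0$.

Let $D$ be a divisor on $X$ with $D\cdot p_*C>0$. Then $q_*\cO_{\widetilde X}(kp^*D)\neq0$ for some $k>0$. Hence $kp^*D+lq^*H$ is linearly equivalent to an effective divisor for some $l>0$. So is its pushforward $kD+lB$, and therefore $D\cdot\alpha\geq0$. The functional $\alpha$ is thus non-negative on the half-space defined by $p_*C$. Being non-zero, it is a positive multiple of $p_*C$.

Finally, $B\cdot p_*C=0$ and $p(C)\not\subset B$, so $p(C)$ is disjoint from $B$. The divisor $B$ contains the indeterminacy locus of $\pi$. Hence $p$ is an isomorphism near the general fiber of $q$, and $p(C)$ is a fiber curve.
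\end{proof}

\section{Proofs of Theorems \ref{thm-divisible} and \ref{thm-cone}}\label{sec-proofs}

\begin{proof}[{\bf Proof of Theorem \ref{thm-divisible}}]
A direct sum of numerically equivalent line bundles is semistable for every movable class. Indeed, the determinant of a subsheaf of rank $k$ maps non-trivially to the tensor product of $k$ of the summands. Lemma \ref{lem-comparison}, applied to $A^{\oplus r}$, shows that $E_f$ is $\alpha$-semistable for all $\alpha\in\Mov(X)$ when $M=A^r$.

By Lemmas \ref{lem-comparison} and \ref{lem-strict}, it remains to find one tuple $g$ for which $E_g$ is $A^{d-1}$-stable. We use two known results.
\begin{itemize}
\item For $3\leq n\leq\binom{e+2}{2}$ and $(n,e)\neq(5,2)$, there are $n$ monomials of degree $e$ in three variables, without common zeros on $\PP^2$, whose syzygy bundle is slope-stable \cite{cmm}.
\item Let $\varphi$ be a finite surjective morphism of normal complex projective varieties which is surjective on \'etale fundamental groups. The pullback by $\varphi$ of a slope-stable vector bundle is slope-stable for the pulled back polarization \cite{bdp}.
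\end{itemize}
Take $(n,e)=(r+1,r)$ and let $G$ be the dual of the resulting syzygy bundle on $\PP^2$. Define $g$ by substituting three general sections of $A$ into the monomials. Let $S$ be the intersection of $d-2$ general members of $|A|$. The three sections define a finite surjective morphism $\varphi:S\to\PP^2$, and $E_g|_S=\varphi^*G$ is stable with respect to $A|_S$. Given a saturated subsheaf of $E_g$, we choose $S$ general with respect to it and restrict. This shows that $E_g$ is $A^{d-1}$-stable.

Now let $L$ be numerically equivalent to $L_0^r$. The bundle
\[
\left(L_0^{\oplus(r-1)}\oplus(L\otimes L_0^{1-r})\right)\otimes A^m
\]
has determinant $M=L\otimes A^{rm}$, is semistable for every movable class, and is globally generated for $m\gg0$. So a very general $E_f$ is semistable for every movable class. It is stable for the class of a complete intersection curve of genus at least $2$, by Lemma \ref{lem-curve}. Lemma \ref{lem-strict} completes the proof.
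\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-cone}}]
For (3)$\Rightarrow$(1), take the sheaf $E_f\otimes A^{-m}$.

We prove (1)$\Rightarrow$(2). Let $C$ be a ruling with $r\nmid L\cdot C$, and let $E$ be torsion free of rank $r$ and determinant $L$. The restriction of $E$ to the geometric generic fiber of the fibration is a sum of line bundles on $\PP^1$ whose degrees are not all equal. Its maximal destabilizing subbundle is unique, so it descends to the generic fiber and extends to a subsheaf of $E$. Hence $E$ is not $[C]$-semistable.

Assume (2). We claim that an $\alpha$-semistable sheaf of rank $r$ and determinant $L$ exists for each non-zero rational class $\alpha$ lying in $\Pi$ or in the interior of $\Mov(X)$. We may rescale $\alpha$ so that it is integral. If no such sheaf exists, then $\alpha$ is a positive multiple of the class of a fiber curve $C$, by Lemmas \ref{lem-divisor} and \ref{lem-fibration}. This class is on the boundary of $\Mov(X)$, so it lies in $\Pi$. By (2), either $C$ has positive genus or $r$ divides $L\cdot C$. Lemma \ref{lem-curve} then provides a semistable sheaf after all, which proves the claim.

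For each face $\Phi$ of $\Pi$ meeting the interior of $\Mov(X)$, choose a rational class $\beta_\Phi$ in the relative interior of $\Phi$. It lies in the interior of $\Mov(X)$. Choose a finite set $\Sigma$ of rational classes, consisting of generators of $\Pi$ together with interior points of $\Mov(X)$, such that the cone spanned by $\Sigma$ is a neighborhood of every $\beta_\Phi$.

The claim provides a semistable sheaf for each $\alpha\in\Sigma$. These finitely many sheaves become globally generated after tensoring with $A^m$, for all $m\gg0$. By Lemma \ref{lem-comparison}, a very general $E_f$ is semistable for all classes in $\Sigma$. Slopes are linear in $\alpha$, so $E_f$ is semistable on the cone spanned by $\Sigma$, and in particular on $\Pi$. For $m\gg0$ it is also stable for one movable class, by Lemma \ref{lem-curve}. Hence it is $\beta_\Phi$-stable for every $\Phi$, by Lemma \ref{lem-strict}.

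Let $\alpha\in\Pi$ be an interior point of $\Mov(X)$, and let $\Phi$ be the face containing $\alpha$ in its relative interior. For small $\epsilon>0$ the class $\alpha-\epsilon\beta_\Phi$ lies in $\Phi$. Adding the weak slope inequality for this class to the strict one for $\epsilon\beta_\Phi$ shows that $E_f$ is $\alpha$-stable. This proves (3).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor-effective}}]
The cone $\Mov(X)$ is rational polyhedral, being dual to a rational polyhedral cone. A sheaf which is stable on its interior is semistable on all of it, by continuity. Apply Theorem \ref{thm-cone} with $\Pi=\Mov(X)$. The sheaf $E_f\otimes A^{-m}$ is reflexive, and it is locally free when $r\geq d$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor-nef}}]
Let $D_1,\dots,D_k$ be rational generators of the nef cone. The products $D_{i_1}\cdots D_{i_{d-1}}$ are rational movable classes. Let $\Pi$ be the cone they span. For every ample class $H$, the class $H^{d-1}$ lies in $\Pi$ and in the interior of $\Mov(X)$. Condition (2) of Theorem \ref{thm-cone} is vacuous, so the bundle $E_f\otimes A^{-m}$ has the required properties.
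\end{proof}

\end{document}
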